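\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cS{{\mathcal S}}
\newcommand\E{{\mathbb E}}
\newcommand\Z{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title[Profiles of $t$-intersecting families]{On the profiles of $t$-intersecting families and the sizes of those without long chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

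\begin{document}

\begin{abstract}
The \emph{profile} of a set system $\cF\subseteq 2^{[n]}$ records how many members of each size it has. Katona asked for the extreme points of the convex hull of the profiles of $t$-intersecting families.

We answer this question for families whose members have fewer than $(n+t)/2$ elements: the essential extreme points are the profiles of Frankl families. More generally, a Frankl family has maximum weight for every weight function satisfying one monotonicity condition, which holds for all non-increasing weights. The argument includes a short new proof of the Complete Intersection Theorem. It also gives the maximum size of a $t$-intersecting $k$-Sperner family for all $n$, $t$ and $k$, including the case when $n+t$ is odd. Katona's question for sets of unrestricted size remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and Notation}

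Throughout, $n$, $t$ and $k$ are positive integers with $t\le n$. We put $[n]:=\{1,\dots,n\}$, and $\binom ni:=0$ unless $0\le i\le n$. The $i$-element members of $\cF\subseteq 2^{[n]}$ form the family $\cF_i$, and $f_i:=|\cF_i|$. The shadow $\Delta_i\cF$ consists of the $i$-sets contained in a member of $\cF$, and the shade $\nabla_i\cF$ consists of the $i$-sets containing one. For an integer $i$ we write
\[i^*:=n+t-1-i.\]
Thus $i^*$ is the largest size of a set that can meet a given $i$-set in fewer than $t$ elements, provided $t\le i\le n$.

\begin{defn}[$t$-intersecting and $k$-Sperner families]
We call $\cF$ \emph{$t$-intersecting} if $|A\cap B|\ge t$ for all $A,B\in\cF$, equal or not, and \emph{intersecting} if this holds with $t=1$. We call $\cF$ \emph{$k$-Sperner} if no $k+1$ of its members form a chain under inclusion.
\end{defn}

\begin{defn}[Profile polytope]
The \emph{profile} of $\cF$ is the vector $(f_0,\dots,f_n)$. The \emph{profile polytope} of a class of families is the convex hull of their profiles. An extreme point of this polytope is \emph{essential} if no other point of the polytope is at least as large in every coordinate.
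\end{defn}

\begin{defn}[Frankl families]
For $0\le r\le (n-t)/2$, let
\[\cS^r:=\{A\subseteq[n]:|A\cap[t+2r]|\ge t+r\}.\]
These families are $t$-intersecting. A maximum over $r$ always refers to this range.
\end{defn}

\subsection{History}

The two classical theorems on $t$-intersecting families can be stated together. The first bound below is due to Katona~\cite{K}. The second is the Complete Intersection Theorem of Ahlswede and Khachatrian~\cite{AK}, which had been conjectured by Frankl~\cite{F78}.

\begin{theorem}[Katona; Ahlswede and Khachatrian]\label{classical}
If $\cF\subseteq 2^{[n]}$ is $t$-intersecting, then
\[|\cF|\le\max_r|\cS^r|\qquad\text{and}\qquad f_i\le\max_r|\cS^r_i|\quad\text{for every }i.\]
\end{theorem}

The best $r$ depends on $i$, so in general the bounds for different layers cannot be attained by the same family. The essential extreme points describe the trade-off, since they give the maximum of $\sum_iw_if_i$ for all non-negative weights at once. Erd\H os, Frankl and Katona~\cite{EFK} found them for $t=1$. Katona~\cite{K2} asked for the general case, and pointed out that the difficulty lies in the extreme points near the axes.

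\begin{problem}[Katona]\label{katonaproblem}
Determine the essential extreme points of the profile polytope of $t$-intersecting families for $t>1$.
\end{problem}

Several particular weight functions have been treated; see Bey and Engel~\cite{BE} for a survey and Filmus~\cite{Fi} for the weights $p^i(1-p)^{n-i}$. Most recently, Gu and Wu~\cite{GW} proved a conjecture of Ahlswede, Bey, Engel and Khachatrian~\cite{ABEK}, which concerns the weight that is $1$ up to some size below $(n+t)/2$ and $0$ afterwards. The main tools in this area are generating sets~\cite{AK} and pushing--pulling~\cite{AK2}. These compare neighbouring Frankl families, and are suited to problems in which the weight of $\cS^r$ is unimodal in $r$.

In another direction, one can forbid long chains. The largest $t$-intersecting $k$-Sperner families were found by Milner~\cite{M} for $k=1$ and by Frankl~\cite{F90} for $t=1$. When $n+t$ is odd, put $a:=(n+t-1)/2$ and
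\[g(n,t,k):=\max\left\{|\cG|-|\nabla_{a+k}\cG|:\ \cG\subseteq\binom{[n]}a\text{ is $t$-intersecting}\right\}.\]

\begin{conjecture}[Frankl~\cite{F21}]\label{franklconj}
A $t$-intersecting $k$-Sperner family in $2^{[n]}$ has at most $\sum_{i=0}^{k-1}\binom n{(n+t)/2+i}$ members if $n+t$ is even, and at most $g(n,t,k)+\sum_{i=1}^k\binom n{a+i}$ members if $n+t$ is odd.
\end{conjecture}

Balogh, Linz and Patk\'os~\cite{BLP} proved the even case for fixed $t$ and $k$ and large $n$. In the odd case the conjecture does not name an extremal family, because the value of $g$ is left undetermined. Balogh, Linz and Patk\'os conjectured that for large $n$ the optimum comes from $\cG=\cS^0_a$. Yang and Zhang~\cite{YZ} showed that $\cS^1_a$ does better whenever $(t-1)(k-1)\ge2$.

\subsection{New Results}

Our first result is a complete intersection theorem for weights. It requires only that the ratio $w_i/w_{i^*}$ be non-increasing in $i$.

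\begin{theorem}\label{weights}
Let $w_0,\dots,w_n$ be non-negative reals such that
\begin{equation}\label{ratio}
w_jw_{i^*}\le w_iw_{j^*}\qquad\text{for all }t\le i<j\le n-1.
\end{equation}
Then every $t$-intersecting family $\cF\subseteq2^{[n]}$ satisfies
\[\sum_{i=0}^nw_if_i\le\max_r\sum_{i=0}^nw_i|\cS^r_i|.\]
\end{theorem}

Condition \eqref{ratio} holds for every non-increasing sequence, and for every sequence that vanishes on all $i\ge(n+t)/2$. A product condition of this kind appears in the generating set reduction of Bey and Engel~\cite{BE}. We need no unimodality assumption, and we use neither generating sets nor pushing--pulling. The proof does not rely on Theorem~\ref{classical} or on~\cite{GW}, and gives both as special cases.

Since the weights below $(n+t)/2$ are arbitrary, we obtain the solution of Problem~\ref{katonaproblem} in this range.

\begin{theorem}\label{profile}
Let $t\le m<(n+t)/2$, and let $\rho$ be the least non-negative integer with
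\[n\ge(m-t+1)\left(2+\frac{t-1}{\rho+1}\right).\]
The essential extreme points of the profile polytope of $t$-intersecting families of sets of size at most $m$ are exactly the profiles of the families
\[\{A\in\cS^r:|A|\le m\},\qquad r=0,1,\dots,\rho.\]
Moreover, for every $t$-intersecting $\cF\subseteq2^{[n]}$ there are $\lambda_0,\dots,\lambda_\rho\ge0$ with sum $1$ such that $f_i\le\sum_r\lambda_r|\cS^r_i|$ for all $i\le m$.
\end{theorem}

Frankl and Katona~\cite{FK} and Liu and Mubayi~\cite{LM} strengthened Katona's shadow theorem for large families. Theorem~\ref{weights} gives an exact statement of this type.

\begin{corollary}\label{shadow}
Let $0\le r\le m-t$ and $n>(m-t+1)\left(2+\frac{t-1}{r+1}\right)$. If $\cF\subseteq\binom{[n]}m$ is $t$-intersecting and $|\cF|\ge|\cS^r_m|$, then $|\Delta_{m-t+1}\cF|\ge|\Delta_{m-t+1}\cS^r_m|$.
\end{corollary}

The same method evaluates $g(n,t,k)$. This leads to the exact answer for chain-free families, with no restriction on the parameters.

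\begin{theorem}\label{chains}
If $n+t$ is odd and $a=(n+t-1)/2$, then the maximum size of a $t$-intersecting $k$-Sperner family in $2^{[n]}$ is
\[\sum_{i=1}^k\binom n{a+i}+\max_r\left(|\cS^r_a|-|\cS^r_{a+k}|\right).\]
For fixed $t$ and $k$ and large $n$, this maximum is attained at $r=\lfloor(t-1)(k-1)/2\rfloor$. If $n+t$ is even, then the maximum size is $\sum_{i=0}^{k-1}\binom n{(n+t)/2+i}$.
\end{theorem}

In particular, the conjecture of Balogh, Linz and Patk\'os is true in all the cases not covered by the counterexamples of Yang and Zhang.

We have not been able to remove condition \eqref{ratio}, so Problem~\ref{katonaproblem} remains open when sets of all sizes are allowed. We expect the following answer.

\begin{conjecture}
Every essential extreme point of the profile polytope of $t$-intersecting families is the profile of $\{A\in\cS^r:|A|\ge j\}\cup\{A:|A|>j^*\}$ for some $r$ and some $t\le j\le(n+t)/2$.
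\end{conjecture}

\section{Proof of Theorem~\ref{weights}}

\subsection{Main ideas}
Following Frankl~\cite{F78}, we view sets as walks on the integers. Membership in $\cS^r$ is then decided by the sign of the walk at time $t+2r$. The proof has two steps. First we sample one walk for each possible sequence of signs, all from the same source of randomness. The sample plays the role of a cyclic permutation in Katona's circle method, and it reduces the problem to families in which membership depends only on the signs. For such a family we then find one time $s$ that works for all layers, and use the reflection principle to compare the family with the set of walks that are positive at time $s$.

\subsection{Walks}
A \emph{walk} is a sequence of integers $P(0),\dots,P(n)$ with $P(0)=\pm(t-1)$ and $|P(j)-P(j-1)|=1$ for $j\in[n]$. Walks are compared pointwise. The walks starting at $-(t-1)$ correspond to the sets $A\subseteq[n]$ through
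\[P_A(j):=2|A\cap[j]|-j-(t-1).\]
If $|A|=i$, then $P_A(n)=i-i^*$. Let $J$ be the set of $j\in\{0,\dots,n\}$ with $j\equiv t\pmod2$. A walk is odd, and hence non-zero, exactly at the times in $J$. Its \emph{pattern} is
\[\sigma(P):=\{j\in J:P(j)>0\}.\]
Note that $\sigma(P_A)\subseteq[t,n]$, and that $A\in\cS^r$ if and only if $t+2r\in\sigma(P_A)$. For $\cJ\subseteq2^J$ put
\[\cH(\cJ):=\{A\subseteq[n]:\sigma(P_A)\in\cJ\}.\]
An \emph{up-set} is a family closed under taking supersets.

A family is \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member. By the standard shifting technique~\cite{F87}, every $t$-intersecting family can be turned into a shifted $t$-intersecting family with the same profile. For a uniform family this does not increase the size of any shade. The following two properties are well known; the first is Frankl's criterion~\cite{F78,F87}. We include the short proofs.

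\begin{fact}\label{shifted}
Let $\cF$ be shifted and $t$-intersecting.
\begin{enumerate}
\item There are no $A,B\in\cF$ with $P_A\le-P_B$.
\item If $A\in\cF$ and $P_A\le P_B$, then $B$ contains a member of $\cF$ of size $|A|$.
\end{enumerate}
\end{fact}

\begin{proof}
The inequality $P_A\le-P_B$ says that $|A\cap[\ell]|+|B\cap[\ell]|\le\ell+t-1$ for all $\ell$. Take such a pair in which the sum of the elements of $A$ is minimal, and let $j$ be the $t$-th smallest element of $A\cap B$. The inequality for $\ell=j$ gives some $i<j$ outside $A\cup B$. Put $A':=(A\setminus\{j\})\cup\{i\}\in\cF$. Passing to $A'$ affects only the inequalities with $i\le\ell<j$, and these still hold because $|A'\cap B\cap[\ell]|\le t-1$. This contradicts minimality and proves (1).

In (2), for each $i\le|A|$ the $i$-th smallest element of $B$ is at most the $i$-th smallest element of $A$. So the $|A|$ smallest elements of $B$ form a member of $\cF$.
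\end{proof}

For functions $u,v:\Z\to[0,\infty)$, write $u\preceq v$ if
\[u(z')v(z)\le u(z)v(z')\qquad\text{for all }z<z'\text{ of the same parity}.\]
This is the likelihood ratio order. We also put $\tilde u(z):=u(-z)$. The two steps of the proof are the next two lemmas.

\begin{lemma}\label{random}
Let $\cF$ be shifted and $t$-intersecting, and let $h:\Z\to[0,\infty)$ satisfy $h\preceq\tilde h$. Then there is a random intersecting up-set $\cJ\subseteq2^J$ with the following properties.
\begin{enumerate}
\item $\sum_{A\in\cF}h(P_A(n))\le\E\sum_{A\in\cH(\cJ)}h(P_A(n))$.
\item If $n+t$ is odd, $a=(n+t-1)/2$ and $h$ is the indicator function of $\{0\}$, then $|\nabla_j\cF_a|\ge\E|\cH(\cJ)_j|$ for every $j\ge a$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{reflection}
Let $\cJ\subseteq2^J$ be an intersecting up-set. Then there is an $r$ such that the numbers $d_i:=|\cH(\cJ)_i|-|\cS^r_i|$, $i\in\Z$, have the following properties.
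\begin{enumerate}
\item If $i\le i^*$, then $d_i\le0$ and $d_i+d_{i^*}\le0$.
\item If $n+t$ is odd and $a=(n+t-1)/2$, then $d_a\le d_j$ for every $j\ge a$.
\end{enumerate}
\end{lemma}

The second parts of these lemmas are needed only in Section~\ref{secchains}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{weights} using Lemmas~\ref{random} and~\ref{reflection}]
We may assume that $\cF$ is shifted. No $t$-intersecting family has a member of size less than $t$, and $[n]$ belongs to every $\cS^r$. So we may also put $w_i:=0$ for all integers $i$ outside $[t,n-1]$. Then \eqref{ratio} holds for all integers $i<j$. Taking $j=i^*$ shows that $w_{i^*}\le w_i$ whenever $i<i^*$.

Define $h(i-i^*):=w_i$, and let $h$ vanish on the integers of the other parity. Condition \eqref{ratio} says precisely that $h\preceq\tilde h$. By Lemma~\ref{random}\,(1), there is an intersecting up-set $\cJ$ such that $\cH(\cJ)$ has at least the weight of $\cF$. Take $r$ and $d_i$ from Lemma~\ref{reflection}. The weight of $\cH(\cJ)$ minus the weight of $\cS^r$ is
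\[\sum_{i<i^*}\Big(w_{i^*}(d_i+d_{i^*})+(w_i-w_{i^*})d_i\Big)+\sum_{i=i^*}w_id_i\le0.\qedhere\]
\end{proof}

\subsection{Coupling Argument}
Let $x\in\{-(t-1),t-1\}$, $\sigma\subseteq J$ and $u:\Z\to[0,\infty)$. For $\theta=(x,\sigma,u)$, let $Z(\theta)$ be the sum of $u(P(n))$ over all walks $P$ with $P(0)=x$ and $\sigma(P)=\sigma$. We call $\theta$ a \emph{type} if $Z(\theta)>0$. In that case, let $\mu_\theta$ be the distribution that gives each of these walks probability $u(P(n))/Z(\theta)$.

The \emph{opposite} of $\theta$ is the type $-\theta:=(-x,J\setminus\sigma,\tilde u)$. We write $\theta\preceq\theta'$ for $\theta'=(x',\sigma',u')$ if $x\le x'$, $\sigma\subseteq\sigma'$ and $u\preceq u'$.

Monotone couplings of measures in likelihood ratio order are standard; see Holley~\cite{H}. The point of the next lemma is that, once the pattern is prescribed, the coupling can also be made to commute with reflection.

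\begin{lemma}\label{coupling}
There are random walks $P_\theta$, one for each type $\theta$ and all on the same probability space, such that $P_\theta$ has distribution $\mu_\theta$, and we always have
\[P_{-\theta}=-P_\theta,\qquad\text{and}\qquad P_\theta\le P_{\theta'}\quad\text{whenever }\theta\preceq\theta'.\]
\end{lemma}

\begin{proof}
Fix a type $\theta=(x,\sigma,u)$. Let $\chi_j$ be the indicator function of the positive integers if $j\in\sigma$, of the negative integers if $j\in J\setminus\sigma$, and of $\Z$ if $j\notin J$. Define
\[Z_n:=\chi_nu,\qquad Z_{j-1}(z):=\chi_{j-1}(z)\big(Z_j(z-1)+Z_j(z+1)\big).\]
Thus $Z_j(z)$ is the total weight of the admissible continuations from height $z$ at time $j$, and $Z_0(x)=Z(\theta)$. Under $\mu_\theta$, given that the walk is at height $z$ at time $j-1$ and given its past, it steps up with probability
\[p=\frac{Z_j(z+1)}{Z_j(z-1)+Z_j(z+1)}.\]

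Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$; the same variables are used for all types. Put $P_\theta(0):=x$. Suppose that $P_\theta(j-1)=z$. If $z\ge0$, step up exactly when $U_j<p$. If $z<0$, step down exactly when $U_j<1-p$. Then $P_\theta$ has distribution $\mu_\theta$.

For the opposite type at height $-z$, the probability of stepping up is $1-p$. So if $z\ne0$, the two walks either both move away from zero or both move towards it. If $z=0$, then $j\in J$, so the step is forced by the pattern, and the two patterns force opposite steps. By induction, $P_{-\theta}=-P_\theta$.

Now let $\theta\preceq\theta'$, and use primes for the quantities belonging to $\theta'$. We claim that $Z_j\preceq Z_j'$ for every $j$. We have $\chi_j\preceq\chi_j'$, and the relation $\preceq$ is preserved by pointwise products. This gives the case $j=n$. Suppose that $Z_j\preceq Z'_j$, and let $z<z'$ have the same parity. For $\varepsilon,\varepsilon'\in\{-1,1\}$ we have $z+\varepsilon\le z'+\varepsilon'$, so
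\[Z_j(z'+\varepsilon')Z_j'(z+\varepsilon)\le Z_j(z+\varepsilon)Z_j'(z'+\varepsilon').\]
Summing over $\varepsilon$ and $\varepsilon'$ and multiplying by the inequality for $\chi_{j-1}\preceq\chi'_{j-1}$ gives $Z_{j-1}\preceq Z'_{j-1}$. This proves the claim.

Finally, suppose that $P_\theta(j-1)\le P_{\theta'}(j-1)$. If the heights differ, they differ by at least $2$, and the order survives the next step. If they are equal, the claim gives $p\le p'$, so $P_{\theta'}$ steps up whenever $P_\theta$ does. Hence $P_\theta\le P_{\theta'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{random}]
Write $\theta(\sigma,u):=(-(t-1),\sigma,u)$. Call $\sigma\subseteq J$ \emph{accepted} if $\theta(\sigma,h)$ is a type and $P_{\theta(\sigma,h)}$ is the walk of a member of $\cF$. Let $\cJ$ consist of all subsets of $J$ that contain an accepted pattern.

Suppose that $\sigma$ and $\sigma'$ are accepted and disjoint. Since $h\preceq\tilde h$, we have $\theta(\sigma,h)\preceq-\theta(\sigma',h)$. Lemma~\ref{coupling} gives $P_{\theta(\sigma,h)}\le-P_{\theta(\sigma',h)}$, contrary to Fact~\ref{shifted}\,(1). So $\cJ$ is intersecting. Grouping the sets by their patterns, we obtain
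\begin{align*}
\sum_{A\in\cF}h(P_A(n))&=\sum_\sigma Z(\theta(\sigma,h))\Pr(\sigma\text{ is accepted})\\
&\le\sum_\sigma Z(\theta(\sigma,h))\Pr(\sigma\in\cJ)=\E\sum_{A\in\cH(\cJ)}h(P_A(n)),
\end{align*}
which is (1).

For (2), let $u$ be the indicator function of $\{j-j^*\}$. As $j\ge a$, we have $h\preceq u$. Suppose that $\sigma'\in\cJ$ and that $\theta(\sigma',u)$ is a type. Choose an accepted $\sigma\subseteq\sigma'$. Then $P_{\theta(\sigma,h)}\le P_{\theta(\sigma',u)}$, and the first of these is the walk of a member of $\cF_a$. By Fact~\ref{shifted}\,(2), the second is the walk of a member of $\nabla_j\cF_a$. Grouping by patterns again,
\[|\nabla_j\cF_a|\ge\sum_{\sigma'}Z(\theta(\sigma',u))\Pr(\sigma'\in\cJ)=\E|\cH(\cJ)_j|.\qedhere\]
\end{proof}

\subsection{Reflection Argument}
In this subsection all walks start at $-(t-1)$, and we identify a set with its walk.

\begin{proof}[Proof of Lemma~\ref{reflection}]
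Put $\cH:=\cH(\cJ)$. If $\cH$ is empty, take $r=0$. Then (1) is clear, and (2) holds because $|\cS^0_j|=\binom{n-t}{j-t}$ is maximal at $j=a$.

Otherwise $J\cap[t,n]\in\cJ$. Let $s$ be the largest element of $J$ with $J\cap[s,n]\in\cJ$, and write $s=t+2r$. Every member of $\cJ$ meets $[s,n]$, since $\cJ$ is intersecting. Every member of $\cJ$ also meets $[0,s]$, since otherwise the up-set $\cJ$ would contain $J\cap[s+2,n]$.

A walk with no zero before time $s$ is negative on $[0,s]$, so it lies in neither $\cH$ nor $\cS^r$. A walk with no zero after time $s$ has constant sign on $[s,n]$. It lies in both families if this sign is positive, and in neither if it is negative. Therefore only the walks with zeros on both sides of $s$ contribute to the numbers $d_i$.

Let $P$ be such a walk, let $\alpha$ be its first zero, and let $\beta$ be its first zero after $s$. Call the restriction $Q$ of $P$ to $[0,\beta]$ its \emph{head}, and the restriction $T$ to $[\beta,n]$ its \emph{tail}. We write $P=QT$. Let $Q'$ be obtained from $Q$ by changing the sign on $[\alpha,\beta]$. Then $Q'$ is a head with the same zeros, and exactly one of $Q$ and $Q'$ is positive at time $s$. In this way the heads are split into pairs.

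Fix a pair $\{Q,Q'\}$. The possible tails correspond to the subsets of $[\beta+1,n]$. Let $c(y)$ be the number of tails that end at height $y$. This is a binomial coefficient, with $c(y)=c(-y)$. Of the $2c(y)$ walks that have head $Q$ or $Q'$ and end at $y$, exactly $c(y)$ lie in $\cS^r$. When $c(y)>0$, let $\varphi(y)c(y)$ be the number of them that lie in $\cH$. The function $\varphi$ has two properties.
\begin{itemize}
\item It is non-decreasing. Indeed, the tails $T$ with $QT\in\cH$ form an up-set in $2^{[\beta+1,n]}$, and so do those with $Q'T\in\cH$. By double counting, the density of an up-set in a layer is non-decreasing in the index of the layer.
\item We have $\varphi(y)+\varphi(-y)\le2$. Indeed, changing the sign on $[\alpha,n]$ is a bijection between the walks ending at $y$ and those ending at $-y$. A walk and its image have disjoint patterns, so at most one of them lies in $\cH$.
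\end{itemize}
In particular, $\varphi(y)\le1$ for $y\le0$.

The pair contributes $c(y)(\varphi(y)-1)$ to $d_i$, where $y=i-i^*$; this is read as $0$ if $c(y)=0$. If $y\le0$, the contribution is non-positive, and so is its sum with the contribution $c(y)(\varphi(-y)-1)$ to $d_{i^*}$. Summing over the pairs proves (1).

If $n+t$ is odd, then $n-\beta$ is even, and $c(0)$ is the largest value of $c$. For $y\ge0$ we therefore have
\[c(y)(\varphi(y)-1)\ge c(y)(\varphi(0)-1)\ge c(0)(\varphi(0)-1).\]
Summing over the pairs proves (2).
\end{proof}

\section{Proofs of Theorem~\ref{profile} and Corollary~\ref{shadow}}

It remains to compare the Frankl families with each other. Put
\[b_r(i):=(t+2r+1)(i-t+1)-(r+1)n.\]

\begin{fact}\label{increment}
If $t+2r+2\le n$, then there is a constant $c_r>0$ such that, for all $i$,
\[D_r(i):=|\cS^{r+1}_i|-|\cS^r_i|=c_r\binom{n-t-2r-1}{i-t-r}b_r(i).\]
\end{fact}

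\begin{proof}
A member of $\cS^{r+1}\setminus\cS^r$ has $t+r-1$ elements in $[t+2r]$ and contains the next two integers. A member of $\cS^r\setminus\cS^{r+1}$ has $t+r$ elements in $[t+2r]$ and contains neither. With $M:=n-t-2r-1$ and $j:=i-t-r$, this gives
\begin{align*}
D_r(i)&=\binom{t+2r}{r+1}\binom{M-1}{j-1}-\binom{t+2r}r\binom{M-1}j\\
&=\frac{\binom{t+2r}r\binom Mj}{(r+1)M}\Big((t+r)j-(r+1)(M-j)\Big).
\end{align*}
The last factor equals $b_r(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}]
Let $p^r$ be the profile of $\{A\in\cS^r:|A|\le m\}$. For $t\le i\le m$ and $\kappa:=i-t+1$ we have
\begin{equation}\label{bform}
b_q(i)=(t-1)\kappa-(q+1)(n-2\kappa),\qquad n-2\kappa\ge t-1.
\end{equation}
So $b_q(i)$ is non-increasing in $q$, and by definition it is increasing in $i$. The number $\rho$ is the least $q$ with $b_q(m)\le0$, and \eqref{bform} shows that $\rho\le m-t$. By Fact~\ref{increment}, $p^r\le p^\rho$ coordinatewise for all $r\ge\rho$.

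Theorem~\ref{weights} applies to all non-negative weights that vanish above $m$. By the separating hyperplane theorem, the coordinates $f_0,\dots,f_m$ of any $t$-intersecting family are therefore bounded by those of a convex combination of $p^0,\dots,p^\rho$. This proves the last assertion, and it shows that every essential extreme point is one of these vectors.

Conversely, fix $r\le\rho$. It is enough to find non-negative weights for which $p^r$ is strictly heavier than the other vectors $p^q$ with $q\le\rho$. After a small perturbation the weights are positive, and then $p^r$ is the unique heaviest point of the polytope. For $r=0$, put all the weight on the layer $t$.

Let $r\ge1$, which forces $t\ge2$. We have $b_{r-1}(t)<0<b_{r-1}(m)$, so we can choose $t<i\le m$ with $b_{r-1}(i-1)\le0<b_{r-1}(i)$. Let $I:=\{0\le q<\rho:b_q(i)>0\}$. This is an initial segment containing $r-1$. For $q\in I$, \eqref{bform} gives $q+1<\kappa$, so $D_q(i)>0$ and
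\[\psi(q):=-\frac{D_q(i-1)}{D_q(i)}=\frac{\kappa-q-1}{b_q(i)}\cdot\frac{-b_q(i-1)}{n-i-q}.\]
By \eqref{bform}, the first factor is positive and non-decreasing on $I$. The second factor is non-negative at $q=r-1$, and is strictly increasing from the moment it becomes non-negative. So there is a $\lambda>0$ such that $\lambda\psi(q)<1$ for $q<r$, and $\lambda\psi(q)>1$ for $q\in I$ with $q\ge r$.

Put $w_i:=1$ and $w_{i-1}:=\lambda$, and let the other weights be zero. The increment $D_q(i)+\lambda D_q(i-1)$ is positive for $q<r$ and negative for the other $q\in I$. For $q<\rho$ outside $I$, both of its terms are non-positive. It remains to check that the increment at $q=r$ is non-zero if $r<\rho$ and $r\notin I$. If $b_r(i)<0$, then $D_r(i)<0$, because $r<\kappa$. If $b_r(i)=0$, then $i<m$, so $n-2\kappa>t-1$ and $r+1<\kappa$; hence $D_r(i-1)<0$. Thus $p^r$ is strictly the heaviest.
\end{proof}

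The following observation will be used twice. Let $\cG$ be an $i$-uniform family with $t\le i\le n$. An $i^*$-set meets $A\in\cG$ in fewer than $t$ elements exactly when its complement, which has $i-t+1$ elements, is contained in $A$. Hence
\begin{equation}\label{blocked}
\left|\left\{B\in\binom{[n]}{i^*}:|A\cap B|<t\text{ for some }A\in\cG\right\}\right|=|\Delta_{i-t+1}\cG|.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{shadow}]
The assumptions give $n>2m-t+1$, that is, $m<m^*$. They also give $b_r(m)<0$. Since
\[b_r(m)+b_r(m^*)=(t-1)(n-t-2r-1)\ge0,\]
there is a $\lambda\in(0,1]$ with $b_r(m)+\lambda b_r(m^*)=0$. Put $w_m:=1$ and $w_{m^*}:=\lambda$, and let the other weights be zero. These weights satisfy \eqref{ratio}.

In Fact~\ref{increment}, the binomial coefficients for $i=m$ and $i=m^*$ coincide. Also, $(b_q(m)+\lambda b_q(m^*))/(q+1)$ is non-increasing in $q$. So $\cS^r$ is a heaviest Frankl family.

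Add to $\cF$ all the $m^*$-sets that meet each of its members in at least $t$ elements. The resulting family is $t$-intersecting. Using Theorem~\ref{weights}, and \eqref{blocked} for both $\cF$ and $\cS^r_m$, we get
\begin{align*}
|\cF|+\lambda\left(\binom n{m^*}-|\Delta_{m-t+1}\cF|\right)&\le|\cS^r_m|+\lambda|\cS^r_{m^*}|\\
&\le|\cS^r_m|+\lambda\left(\binom n{m^*}-|\Delta_{m-t+1}\cS^r_m|\right).
\end{align*}
The corollary follows.
\end{proof}

\section{Proof of Theorem~\ref{chains}}\label{secchains}

\subsection{Main ideas}
We first compress the family into $k$ layers if $n+t$ is even, and into $k+1$ layers if $n+t$ is odd. The basic operation is the one used by Balogh, Linz and Patk\'os~\cite{BLP}. Moving the bottom layer up may lose sets, and we pay for this loss with the sets that the bottom layer had excluded. In the odd case, a theorem of Lehman and Ron then reduces the problem to the function $g$, which we evaluate with the lemmas of Section~2.

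We use two known results. The first is a special case of Katona's shadow theorem.

\begin{theorem}[Katona~\cite{K}]\label{katonashadow}
If $\cG$ is $j$-uniform and $t$-intersecting, then $|\Delta_{j-t+1}\cG|\ge|\cG|$.
\end{theorem}

\begin{theorem}[Lehman and Ron~\cite{LR}]\label{lehmanron}
Let $i<j$, $\cA\subseteq\binom{[n]}i$ and $\cB\subseteq\binom{[n]}j$. Suppose that there is a bijection $\pi:\cA\to\cB$ with $A\subset\pi(A)$ for all $A\in\cA$. Then there are $|\cA|$ pairwise disjoint chains, each starting in $\cA$, ending in $\cB$ and containing a set of every size from $i$ to $j$.
\end{theorem}

\subsection{Compression Argument}
Write $N_i:=\binom ni$. A uniformly random maximal chain of $2^{[n]}$ contains a given $i$-set with probability $1/N_i$.

\begin{lemma}\label{holes}
Let $\cF$ be a $k$-Sperner family whose members have size at least $j$. Let $\cC$ consist of the sets $B\notin\cF$ with $|B|>j$ for which there is a chain $A_j\subset A_{j+1}\subset\dots\subset A_{|B|-1}\subset B$ with $A_i\in\cF_i$ for each $i$. Then the members of $\cC$ have size at most $j+k$, and $(\cF\setminus\cF_j)\cup\cC$ is $k$-Sperner. If $j+k\le n$, then every maximal chain that meets $\cF_j$ also meets $\cC$.
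\end{lemma}

\begin{proof}
The first and last assertions hold because $\cF$ has no chain of $k+1$ sets. Consider a chain in $(\cF\setminus\cF_j)\cup\cC$ that meets $\cC$, and let $B$ be its largest member in $\cC$. At most $|B|-j$ members of the chain are contained in $B$. Replacing them by $A_j,\dots,A_{|B|-1}$ gives a chain in $\cF$ that is at least as long.
\end{proof}

Taking complements gives a downward version of the lemma. If all members of $\cF$ have size at most $m$, where $k\le m\le n$, then $\cF_m$ can be replaced by a family $\cC$, disjoint from $\cF$, of sets with sizes in $[m-k,m-1]$. The result is $k$-Sperner, and every maximal chain that meets $\cF_m$ meets $\cC$.

\begin{lemma}\label{down}
Let $j\le b\le n$ and $j+b\ge n+t$. Let $\cF$ be a $t$-intersecting $k$-Sperner family whose members have size at least $j$, and let $\cD$ be a family of $b$-sets none of which contains a member of $\cF$. Then there is a $t$-intersecting $k$-Sperner family $\cF'$, with all sizes in $[j,b+k-1]$, such that
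\[|\cF'|\ge|\cF|+\left(1-\frac{N_{b+k}}{N_b}\right)|\cD|.\]
\end{lemma}

\begin{proof}
All the sets that we add have size at least $b$. They meet every set of size at least $j$ in at least $t$ elements, so the family stays $t$-intersecting. Note also that $b>n/2$, so $N_i$ is non-increasing for $i\ge b$. If $b+k>n$, we can take $\cF':=\cF\cup\cD$. Assume that $b+k\le n$.

Apply the downward version of Lemma~\ref{holes} for $m=n,n-1,\dots,b+k+1$ in turn. At each step a random maximal chain gives
\[\frac{|\cF_m|}{N_m}\le\sum_{B\in\cC}\frac1{N_{|B|}}\le\frac{|\cC|}{N_m},\]
so the family does not shrink. The new sets have size greater than $b$, so the assumption on $\cD$ is preserved.

Now apply the lemma once more with $m=b+k$, and put $\cF':=(\cF\setminus\cF_m)\cup\cC\cup\cD$. A chain in $\cF'$ that meets $\cD$ starts in $\cD$, so it has at most $k$ members. Hence $\cF'$ is $k$-Sperner. A random maximal chain gives
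\[\frac{|\cF_m|}{N_m}\le\frac{|\cD|}{N_b}+\frac{|\cC\setminus\cD|}{N_m}.\]
Since $|\cF'|=|\cF|-|\cF_m|+|\cC\setminus\cD|+|\cD|$, the bound follows.
\end{proof}

\begin{lemma}\label{up}
Let $\cF$ be a $t$-intersecting $k$-Sperner family whose smallest member has size $j<j^*$. Then there is a $t$-intersecting $k$-Sperner family $\cF'$ with $|\cF'|\ge|\cF|$ whose members have size greater than $j$.
\end{lemma}

\begin{proof}
Take $\cC$ from Lemma~\ref{holes} and put $\cG:=(\cF\setminus\cF_j)\cup\cC$. Every member of $\cG$ contains a member of $\cF$, so $\cG$ is $t$-intersecting. The sequence $N_i$ is unimodal, so $N_{|B|}\ge\min\{N_j,N_{j+k}\}$ for all $B\in\cC$. A random maximal chain therefore gives
\[|\cC|\ge\min\left\{1,\frac{N_{j+k}}{N_j}\right\}f_j,\]
and this is trivially true if $j+k>n$.

Put $b:=j^*$. The ratio $N_{i+k}/N_i$ is non-increasing in $i$, and it is at most $1$ for $i=b$. Hence
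\[|\cG|\ge|\cF|-\left(1-\frac{N_{b+k}}{N_b}\right)f_j.\]
Let $\cD$ consist of the $b$-sets that meet some member of $\cF_j$ in fewer than $t$ elements. By \eqref{blocked} and Theorem~\ref{katonashadow}, $|\cD|\ge f_j$. No member of $\cD$ contains a member of $\cF$, and so none contains a member of $\cG$. Now apply Lemma~\ref{down} to $\cG$ and $\cD$, with $j+1$ in place of $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{chains}}
When $n+t$ is odd, write $\gamma_r:=|\cS^r_a|-|\cS^r_{a+k}|$. Here $r$ ranges over $0,\dots,a-t$.

\begin{lemma}\label{gvalue}
If $n+t$ is odd, then $g(n,t,k)=\max_r\gamma_r$.
\end{lemma}

\begin{proof}
As $\nabla_{a+k}\cS^r_a\subseteq\cS^r_{a+k}$, we have $g(n,t,k)\ge\gamma_r$ for every $r$. Conversely, let $\cG\subseteq\binom{[n]}a$ be $t$-intersecting. We may assume that it is shifted. Apply Lemma~\ref{random} with $h$ the indicator function of $\{0\}$. Its two parts give
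\[|\cG|-|\nabla_{a+k}\cG|\le\E\big(|\cH(\cJ)_a|-|\cH(\cJ)_{a+k}|\big).\]
By Lemma~\ref{reflection}\,(2), the quantity under the expectation is always at most $\max_r\gamma_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chains}]
Let $\cF$ be a largest $t$-intersecting $k$-Sperner family. By repeated use of Lemma~\ref{up}, we may assume that its members have size at least $(n+t-1)/2$.

If $n+t$ is even, apply Lemma~\ref{down} with $j=b=(n+t)/2$ and $\cD=\emptyset$. This moves $\cF$ into the layers $b,\dots,b+k-1$. The union of these layers is $t$-intersecting and $k$-Sperner, which settles the even case.

Let $n+t$ be odd. By Lemma~\ref{down} with $j=a$, $b=a+1$ and $\cD=\emptyset$, we may assume that $\cF$ lies in the layers $a,\dots,a+k$. Let $\nu$ be the size of a largest matching in the containment graph between $\cF_a$ and $\binom{[n]}{a+k}$. By the defect form of Hall's theorem,
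\[f_a-\nu=\max_{\cG\subseteq\cF_a}\big(|\cG|-|\nabla_{a+k}\cG|\big)\le g(n,t,k).\]
Theorem~\ref{lehmanron} gives $\nu$ disjoint chains of $k+1$ sets, each starting in $\cF_a$ and ending in the layer $a+k$. Each of them contains a set outside $\cF$, necessarily of size greater than $a$. Together with Lemma~\ref{gvalue}, this yields
\[|\cF|\le f_a-\nu+\sum_{i=1}^kN_{a+i}\le\max_r\gamma_r+\sum_{i=1}^kN_{a+i}.\]
For the lower bound, consider the family
\[\cS^r_a\cup\bigcup_{i=1}^{k-1}\binom{[n]}{a+i}\cup\left(\binom{[n]}{a+k}\setminus\cS^r\right).\]
It is $t$-intersecting, because $a+(a+1)=n+t$. It is $k$-Sperner, because $\cS^r$ is an up-set. Its size is $\gamma_r+\sum_{i=1}^kN_{a+i}$.

It remains to locate the best $r$ for large $n$. For $r<a-t$, put $\ell:=a-t-r$ and $\tau:=t+2r+1=n-2\ell$. Then $b_r(a)=(t-1)\ell$ and $b_r(a+k)=(t-1)\ell+k\tau$. By Fact~\ref{increment}, $\gamma_{r+1}-\gamma_r$ has the sign of
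\begin{equation}\label{sign}
\binom{2\ell}\ell(t-1)\ell-\binom{2\ell}{\ell+k}\big((t-1)\ell+k\tau\big).
\end{equation}
If $t=1$ or $k=1$, this is never positive, and $r=0$ is optimal. Let $t,k\ge2$ and $r_0:=\lfloor(t-1)(k-1)/2\rfloor$, so that $r<r_0$ if and only if $\tau\le k(t-1)$. For $\ell\ge k$, \eqref{sign} has the sign of $\Pi(\ell)-1-\frac{k\tau}{(t-1)\ell}$, where
\[\Pi(\ell):=\prod_{i=0}^{k-1}\left(1+\frac{2i+1}{\ell-i}\right)\quad\text{satisfies}\quad0<\Pi(\ell)-1-\frac{k^2}\ell=O_k(\ell^{-2}).\]
So $\gamma_r$ increases up to $r=r_0$. For $r\ge r_0$ we have $\tau\ge k(t-1)+1$, so \eqref{sign} is negative as soon as $\ell$ exceeds some $\ell_0(t,k)$. It is also negative for $k\le\ell\le\ell_0(t,k)$, because there $\tau=n-2\ell$ is large. For $\ell<k$ it is positive, but this final rise ends at
\[\gamma_{a-t}=\binom{n-1}a-\binom n{a+k}.\]
This value is negative for large $n$, whereas $\gamma_0\ge0$. Hence the maximum is attained at $r_0$.
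\end{proof}

\end{document}
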